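\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\hq}{/\!\!/}
\newcommand{\wh}{\widehat}

\title{Homotopy rigidity of the free loop functor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P35, 55P15 (primary), 55M30, 55P60, 55P65 (secondary)}

\begin{document}

\begin{abstract}
We prove that the free loop functor $L$ is homotopy rigid, integrally, on all connected pointed spaces of finite Lusternik--Schnirelmann category, and so on finite complexes and closed manifolds with arbitrary fundamental group. In fact every pointed homotopy equivalence $LX\to LY$ induces a homotopy equivalence $X\to Y$ by restriction to constant loops and evaluation. This answers a question of Huang and Wu. Further, a simply connected finite complex is determined by its free loop space among all spaces, and $\Map(S^d,-)$, $d\geq 1$, is homotopy rigid on connected pointed finite complexes if and only if $d$ is odd. In contrast, integral rigidity fails for $\Omega$ and $\Sigma\Omega$ on co-$H$-spaces and for $\Sigma$ and $\Omega\Sigma$ on $H$-spaces.
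\end{abstract}

\maketitle

\section{Introduction}
\noindent A basic question about a construction in homotopy theory is whether the original space can be recovered from it. This is the homotopy rigidity problem, which goes back to Buchstaber. Following Grbi\'c and Wu \cite{GW}, a homotopy functor $\Phi$ is \textit{homotopy rigid} on a class of spaces if $\Phi X\simeq \Phi Y$ implies $X\simeq Y$ within that class. Familiar functors can be far from rigid. For example, the based loop space of a simply connected closed $4$-manifold depends only on the second Betti number \cite{BT}.

Positive results have relied on an $H$- or co-$H$-structure, through decomposition theorems at a prime in the tradition of Wilkerson \cite{Wi} and Gray \cite{Gray}. Grbi\'c and Wu \cite{GW} proved rigidity of $\Omega$ and $\Sigma\Omega$ on simply connected finite $p$-local co-$H$-spaces. Huang and Wu \cite{HW} studied the finite type case and the dual problem for $H$-spaces. They asked for methods that detect rigidity integrally, where the Mislin genus obstructs the passage from local results. They also asked for a meaningful category on which the free loop functor $LX=\Map(S^1,X)$ is rigid \cite[Question 2]{HW}. The one earlier rigidity result for $L$ that we know is in the appendix of \cite{HW}. It concerns simply connected $p$-local $H$-spaces of finite type with finitely many nonzero homotopy groups, a class which contains no noncontractible finite complex.

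Our main theorem answers the question on $L$, and does so integrally. Let $L_0X$ be the component of $LX$ containing the constant loops.

\begin{theorem}[Theorem \ref{main}]\label{intro1}
Let $X$ and $Y$ be connected CW complexes of finite Lusternik--Schnirelmann category, for instance of finite dimension. For every homotopy equivalence $\varphi\colon L_0X\to L_0Y$, the composite
\[
X\xrightarrow{\ \mathrm{const}\ }L_0X\xrightarrow{\ \varphi\ }L_0Y\xrightarrow{\ \mathrm{ev}\ }Y
\]
is a homotopy equivalence.
\end{theorem}

Thus $L$, as a functor of pointed spaces, is homotopy rigid on all connected spaces of finite category. There is no assumption on the fundamental group and no finite type assumption, and $\varphi$ need not respect the circle action, the evaluation map or the constant loops. In particular, a closed connected manifold is determined up to homotopy by its space of contractible loops. By Freedman's theorem \cite{Fr}, simply connected closed smooth $4$-manifolds are homeomorphic if and only if their free loop spaces are homotopy equivalent.

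In the simply connected case only one of the two spaces has to be finite.

\begin{theorem}[Theorem \ref{onesided}]
Let $X$ be a simply connected finite complex and $Y$ any CW complex. If $LX\simeq LY$, then $X\simeq Y$.
\end{theorem}

The hypotheses of Theorem \ref{intro1} cannot be omitted. The functor $L$ is not rigid on simply connected $p$-local infinite loop spaces of finite type (Proposition \ref{infinite}). Also, an equivalence which moves the component of the constant loops can exist between the free loop spaces of inequivalent $2$-complexes (Proposition \ref{component}). For higher spheres the answer depends on parity.

\begin{theorem}[Theorem \ref{main} and Proposition \ref{evenspheres}]
For $d\geq1$, the functor $\Map(S^d,-)$ is homotopy rigid on connected pointed finite complexes if and only if $d$ is odd.
\end{theorem}

For the four functors considered in \cite{GW,HW}, the integral problem has the opposite answer.

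\begin{theorem}[Proposition \ref{others}]
The functors $\Omega$ and $\Sigma\Omega$ are not homotopy rigid on simply connected finite suspensions. The functors $\Sigma$ and $\Omega\Sigma$ are not homotopy rigid on simply connected loop spaces of finite type.
\end{theorem}

The proof of Theorem \ref{intro1} uses no unique decomposition theorem. The equivalence $\varphi$ and its inverse give maps $X\to Y\to X$. After completion, the failure of the composite to be invertible is measured by the fibre $F$ of the map from $X$ to the mapping telescope. Finite category forces $F$ to resemble a finite $H$-space: its loop space homology is commutative and finitely generated, its rational homotopy lies in finitely many odd degrees, and it is contractible if it is rationally trivial. On the other hand, $\varphi$ carries the homotopy of $F$ into that of $\Omega Y$, which changes the parity. A top rational homotopy class of $F$ thereby gives a Gottlieb element of even degree in a connected cover of the telescope, and finite category excludes this.

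The use of iterates of a self-map comes from \cite{Wi,AK}. The vanishing of even rational Gottlieb groups is due to F\'elix and Halperin \cite{FH}, and the Hopf algebra arguments are modelled on work of F\'elix, Halperin, Lemaire and Thomas \cite{FHLT,FHT1,FHT2}. Those results concern spaces of finite type. The universal cover of a finite complex need not have finite type, so we prove the versions we need.

Two cases are left open by our counterexamples.

\begin{question}
For even $d\geq 2$, is $\Map(S^d,-)$ homotopy rigid on simply connected finite complexes?
\end{question}

\begin{question}
If $X$ and $Y$ are connected finite complexes, does an unpointed equivalence $LX\simeq LY$ imply $X\simeq Y$?
\end{question}

Section 2 establishes the obstruction in even degrees, and Section 3 contains the results on Hopf algebras. The space $F$ is constructed in Section 4, and rigidity is proved in Section 5. The counterexamples form an appendix. Spaces are pointed and are replaced by weakly equivalent CW complexes when necessary, fibres are homotopy fibres, and $\cat(\ast)=0$. We write $\Omega_0X$ for the identity component of $\Omega X$, modelled by a topological group. A map, its completions and the homomorphisms they induce are denoted by the same letter.

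\section{Category and even homotopy classes of completions}
\noindent Throughout, $k$ is $\Fp$ or $\Q$. Correspondingly $\Lambda$ is the ring $\Z_p$ of $p$-adic integers or $\Q$, and $\wh X$ is the $p$-completion or the rationalization of a connected nilpotent space $X$. We write $\Lambda_\Q=\Lambda\otimes\Q$, and $\wh X_\Q$ for the rationalization of $\wh X$. The following standard facts hold without finite type assumptions \cite{BK,MP}.

\begin{enumerate}
\item[(C1)] The map $X\to\wh X$ is a $k$-homology isomorphism of nilpotent spaces. Completion preserves finite products and fibre sequences of connected nilpotent spaces. A map of nilpotent spaces is an equivalence if its completion is one for every $k$.
\item[(C2)] If $k=\Fp$ and $\pi_1X$ is abelian, there is a natural exact sequence
\[
0\to\Ext(\Z/p^\infty,\pi_nX)\to\pi_n\wh X\to\Hom(\Z/p^\infty,\pi_{n-1}X)\to0,
\]
and it splits.
\item[(C3)] The groups in (C2) are Ext-$p$-complete. Such groups are $\Z_p$-modules, homomorphisms between them are linear, and they are closed under kernels and cokernels. Such a group $M$ is zero if $M/p=0$, and is finitely generated over $\Z_p$ if $M/p$ is finite. A simply connected complete space with $k$-homology of finite type has finitely generated homotopy groups over $\Lambda$.
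\end{enumerate}

Modules over a chain algebra $R$ are regarded as objects of its derived category. A module is \textit{free} if it is a direct sum of non-negative suspensions of $R$, equivalently if its homology is a non-negatively graded free $H_*(R)$-module. It has \textit{length at most $m$} if it is a retract of a module having a filtration with $m+1$ free quotients. The \textit{ghost lemma} \cite{Chr} says that a composite of $m+1$ maps, each zero on homology, vanishes if its source has length at most $m$. If $R=C_*(\Omega U)$ with field coefficients and $U$ is simply connected, then $\Tor^R$ and $\Ext_R$ of the trivial module with itself are $H_*(U)$ and $H^*(U)$.

Completion need not preserve finite category, but the following consequence of it survives.

\begin{lemma}\label{length}
Let $X$ be nilpotent with abelian fundamental group and $\cat X\leq m$. Put $\Omega=\Omega_0\wh X$ and $R=C_*(\Omega;\Lambda)$. There are maps of $R$-modules $D\to M\to\Lambda$ such that

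$(1)$ $M$ has a filtration with $m+1$ quotients of the form $R\otimes_\Lambda V$, where $V$ is a non-negatively graded complex of free $\Lambda$-modules;

$(2)$ the composite $D\to\Lambda$ becomes an equivalence after applying $-\otimes^{L}_\Lambda k$.

\noindent In particular, $k$ has length at most $m$ over $C_*(\Omega;k)$.
\end{lemma}

\begin{proof}
Let $X'$ be the covering of $X$ corresponding to the maximal $p$-divisible subgroup of $\pi_1X$ if $k=\Fp$, and the universal covering if $k=\Q$. By (C2), the completion of $X'$ is the universal cover $B\Omega$ of $\wh X$. The map $X'\to B\Omega$ is a $k$-homology isomorphism with simply connected target, so its fibre $P$ is $k$-acyclic by the Serre spectral sequence.

Since $\cat X'\leq m$, the principal $\Omega$-bundle $P\to X'$ is trivial over each of $m+1$ open sets covering $X'$. A partition of unity gives an equivariant map from $P$ to the join $\Omega^{*(m+1)}$. Let $D$ and $M$ be the chains on these two spaces. The join is filtered by the smaller joins, with quotients $\Omega_+$ and $\Omega_+\wedge\Sigma\Omega^{*i}$ for $1\leq i\leq m$. Untwisting the diagonal action gives (1).
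\end{proof}

We also need to detect homotopy classes of an $H$-space in cohomology. The next lemma amounts to the finiteness of the order of its Postnikov invariants. This is classical in finite type, and is proved in a range of degrees without that assumption in \cite{AP}.

\begin{lemma}\label{detect}
Let $E$ be a connected $H$-space and $\lambda\colon\pi_nE\to\Lambda$ a homomorphism. There are an integer $N\neq0$ and a class $v\in H^n(E;\Lambda)$ whose value on the Hurewicz image of every $\alpha\in\pi_nE$ is $N\lambda(\alpha)$.
\end{lemma}

\begin{proof}
The squaring map $\theta$ of $E$ acts on the Postnikov tower and multiplies the homotopy groups by $2$. Let $\mathcal C_w$ be the Serre class of $\Z[\theta]$-modules annihilated by some product of a nonzero integer and factors $\theta-2^l$ with $l\geq w$. Such a module has a finite filtration in which each quotient is killed by a nonzero integer or by one $\theta-2^l$. Hence $\otimes_\Z$ and $\Tor^\Z$, with the diagonal action, send $\mathcal C_1\times\mathcal C_1$ into $\mathcal C_2$.

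Let $A$ be any abelian group, with $\theta=2$. Clearly $H_j(K(A,j);\Z)\in\mathcal C_1$, and we claim that $H_i(K(A,j);\Z)\in\mathcal C_2$ for $i>j$. If $A$ is free, this group is equivariantly a direct sum of copies of the groups $\widetilde H_i(K(\Z,j)^{\wedge r})$ with $r\leq i$. These finitely many groups are finitely generated. Rationally they vanish unless $j$ divides $i$, and then $\theta$ acts by $2^{i/j}$. This proves the claim for free $A$. In general a free resolution $0\to A_1\to A_0\to A\to0$ gives a fibration
\[
K(A_0,j)\to K(A,j)\to K(A_1,j+1).
\]
In total degrees greater than $j$, every term of its Serre spectral sequence is in $\mathcal C_2$ except possibly $E^2_{j+1,0}=A_1$, which transgresses injectively. The claim follows.

By induction up the Postnikov tower, $\widetilde H_i(P_lE;\Z)$ lies in $\mathcal C_1$ for all $i$, and in $\mathcal C_2$ for $i>l$. By universal coefficients, $H^{n+1}(P_{n-1}E;\pi_nE)\in\mathcal C_2$, where $\theta$ acts through the space only. Naturality shows that $\theta^*$ multiplies the Postnikov invariant in this group by $2$. The invariant is therefore killed by an integer $N\neq0$. So $N$ times the fundamental class of $K(\pi_nE,n)$ extends over $P_nE$. Pull it back to $E$ and apply $\lambda$.
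\end{proof}

The following is the obstruction to be used in Section 5. For rational spaces of finite type it is a consequence of the mapping theorem of \cite{FH}.

\begin{proposition}\label{even}
Let $X$ be nilpotent with abelian fundamental group and finite category. Let $\beta\in\pi_{2r}\wh X$, $r\geq 1$, and suppose that $\lambda(\beta)\neq0$ for some homomorphism $\lambda\colon\pi_{2r}\wh X\to\Lambda$. Then the map $S^{2r}\to\wh X_\Q$ determined by $\beta$ does not factor through a connected $H$-space.
\end{proposition}

\begin{proof}
Suppose it does. Then it extends over the James construction $\Omega S^{2r+1}$. With the notation of Lemma \ref{length}, looping gives
\[
S:=C_*(\Omega^2S^{2r+1};\Lambda_\Q)\longrightarrow C_*(\Omega_0\wh X_\Q;\Lambda_\Q)\xleftarrow{\ \simeq\ }R\otimes\Q,
\]
so $R\otimes\Q$-modules restrict to $S$-modules. The homology of $S$ is exterior on a class $u$ of degree $2r-1$. It maps to the Hurewicz image of the adjoint $S^{2r-1}\to\Omega$ of $\beta$, which we also call $u$.

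For a complex $N$ of $\Lambda$-modules, put $N^\sharp=N$ if $k=\Q$, and
\[
N^\sharp=\big(\operatorname{holim}_i N\otimes^L\Z/p^i\big)[1/p]
\]
if $k=\Fp$. This exact functor takes $R$-modules to $R\otimes\Q$-modules and inverts $D\to\Lambda$. Hence $\Lambda^\sharp=\Lambda_\Q$ is a retract of $M^\sharp$.

We show that each $(R\otimes V)^\sharp$ is a free $S$-module. By Lemma \ref{detect} there is $v\in H^{2r-1}(\Omega;\Lambda)$ with $a=\langle v,u\rangle\neq0$. Under the multiplication $S^{2r-1}\times\Omega\to\Omega$, the class $v$ pulls back to $a\,\iota\times1+1\times v$, where $\iota$ is the fundamental class. Let $\partial\colon R\to R$ be cap product with a cocycle representing $v$, and let $u$ act by left multiplication. By naturality of the cap product there is a $\Lambda$-linear chain homotopy
\[
\partial u\pm u\partial\simeq\pm a\cdot\mathrm{id}_R .
\]
Applying $(-\otimes V)^\sharp$ gives the same relation on the homology of $(R\otimes V)^\sharp$, where $a$ is invertible. There the kernel of $u$ equals its image, so this homology is free over the exterior algebra $H_*(S)$.

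Thus $\Lambda_\Q$ has length at most $m$ over $S$. But
\[
\Ext_S(\Lambda_\Q,\Lambda_\Q)=H^*(\Omega S^{2r+1};\Lambda_\Q)=\Lambda_\Q[x],
\]
and $x\colon\Lambda_\Q\to\Sigma^{2r}\Lambda_\Q$ is zero on homology. The ghost lemma gives $x^{m+1}=0$, a contradiction.
\end{proof}

\section{Commutative Hopf algebras in loop space homology}
\noindent Hopf algebras in this section are connected, graded and cocommutative over $k$, and need not have finite type. Commutativity is meant in the graded sense. We recall some facts from \cite{MM}. A Hopf algebra $H$ is free over every sub-Hopf algebra $A$. If $A$ is normal, that is $A^+H=HA^+$, then $A$ is the Hopf kernel of $H\to H\hq A=H/A^+H$, and any lift of a basis of $H\hq A$ is an $A$-basis of $H$. In this case the change of rings spectral sequence \cite[XVI.6]{CE} shows that
\begin{equation}\label{change}
\Ext_A(k,P)=0\quad\Longrightarrow\quad\Ext_H(k,P)=0
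\end{equation}
for every $H$-module $P$.

By Borel's structure theorem, a finitely generated commutative Hopf algebra $B$ is, as an algebra, a finite tensor product of polynomial, truncated polynomial and exterior algebras on one generator. Its Poincar\'e series is a rational function. Let $s(B)$ be the order of its pole at $1$ and $a(B)$ its degree. A calculation for each factor gives
\begin{equation}\label{gor}
\Ext^i_B(k,B\otimes V)\cong
\begin{cases}\Sigma^{a(B)}V,&i=s(B),\\0,&i\neq s(B),\end{cases}
\end{equation}
for every graded vector space $V$.

The next lemma is a version without finite type of results in \cite{FHLT,FHT2}.

\begin{lemma}\label{fg}
Let $\Omega$ be a connected topological group such that $k$ has finite length over $R=C_*(\Omega;k)$. Let $A$ be a commutative normal sub-Hopf algebra of $H=H_*(\Omega;k)$. Then $A$ and all its sub-Hopf algebras are finitely generated.
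\end{lemma}

\begin{proof}
Since $k$ has finite length and its identity map is nonzero, there is a non-negatively graded vector space $V$ with $\RHom_R(k,R\otimes V)\neq0$. Put $P=H\otimes V$. The Eilenberg--Moore spectral sequence converges conditionally, so $\Ext_H(k,P)\neq0$.

Every finite subset of a Hopf algebra lies in a finitely generated sub-Hopf algebra. So if the lemma fails, $A$ contains a strictly increasing sequence $B_1\subset B_2\subset\cdots$ of finitely generated sub-Hopf algebras. The Poincar\'e series of $B_{i+1}$ is the product of those of $B_i$ and $B_{i+1}\hq B_i$. Hence $s(B_i)$ is nondecreasing. If $s(B_{i+1})=s(B_i)$, the quotient is finite dimensional and nontrivial, and so $a(B_{i+1})>a(B_i)$. Thus $s(B_i)\to\infty$ or $a(B_i)\to\infty$.

The module $P$ is free over $B_i$ on generators of non-negative degree. By \eqref{gor}, in each fixed bidegree $\Ext_{B_i}(k,P)$ vanishes for large $i$. Let $B=\bigcup B_i$. The bar cochain complex of $B$ with coefficients in $P$ is the inverse limit of those of the $B_i$ along surjections, so the Milnor sequence gives $\Ext_B(k,P)=0$. Applying \eqref{change} to $B\subset A$ and then to $A\subset H$ gives $\Ext_H(k,P)=0$, a contradiction.
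\end{proof}

The second lemma lets us pass from torsion to rational information. Its proof is the derivation of Poincar\'e duality from the Gorenstein property, as in \cite{FHT1,DGI}.

\begin{lemma}\label{duality}
Let $k=\Fp$, and let $F$ be a simply connected space whose homotopy groups are finite $p$-groups. Suppose that $K=H_*(\Omega F;k)$ is commutative and finitely generated, and that $k$ has finite length over $S=C_*(\Omega F;k)$. Then $F$ is contractible.
\end{lemma}

\begin{proof}
Put $N_0=k$. As $K$ is noetherian, we may choose inductively a finitely generated free $S$-module $P_i$ and a map $P_i\to N_i$ which is onto in homology, and let $N_{i+1}$ be its cone. Each $N_i\to N_{i+1}$ is zero on homology, so $k\to N_{m+1}$ is zero for some $m$. Hence $k$ is a retract of the fibre of this map, which is built from $P_0,\dots,P_m$. It follows that $H_*(F;k)=\Tor^S(k,k)$ is finite dimensional and that
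\[
\RHom_S(k,k)\simeq\RHom_S(k,S)\otimes^L_Sk.
\]
By \eqref{gor} and the Eilenberg--Moore spectral sequence, $\RHom_S(k,S)$ has one-dimensional homology, so it is a shift of $k$. Therefore there is an $e$ with $H^i(F;k)\cong H_{e-i}(F;k)$ for all $i$.

In particular $H_e(F;k)=k$, while $H_{e+1}(F;k)=0$ and $H_{e-1}(F;k)\cong H^1(F;k)=0$. The reduced integral homology groups of $F$ are finite, so by universal coefficients this is possible only for $e=0$. Thus $F$ is $k$-acyclic, and so contractible.
\end{proof}

\section{Fitting decomposition for an equivalence of free loop spaces}
\noindent Fix $d\geq1$, and let $L^d_0X$ be the component of the constant maps in $\Map(S^d,X)$. Evaluation $L^d_0X\to X$ has the constant maps as a section, and its fibre is the connected $H$-space $\Omega^d_0X$ of null-homotopic based maps. Let $\varphi\colon L^d_0X\to L^d_0Y$ be a homotopy equivalence, with $X$ and $Y$ connected. We may assume it is pointed, and we use it to identify both spaces with one space $W$. Denote the two evaluation maps by $r_X$, $r_Y$ and their sections by $s_X$, $s_Y$, and put
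\[
f=r_Ys_X\colon X\to Y,\qquad g=r_Xs_Y\colon Y\to X,\qquad h=gf.
\]
We first remove most of the fundamental group.

\begin{lemma}\label{reduce}
Suppose that $X$ and $Y$ have finite category. Then $\varphi$ lifts to an equivalence $L^d_0X'\to L^d_0Y'$, for connected coverings $X'$ of $X$ and $Y'$ of $Y$, such that

$(1)$ $X'$ and $Y'$ are nilpotent and have finite category;

$(2)$ their fundamental groups $\pi$ are abelian, and $\dim_k\pi\otimes k<\infty$ for all $k$;

$(3)$ $f$ is an equivalence if the corresponding map $f'\colon X'\to Y'$ is.
\end{lemma}

\begin{proof}
The kernels $N_X$ and $N_Y$ of $r_X$ and $r_Y$ on $\pi_1W$ are abelian normal subgroups. Let $X'$ correspond to $r_X(N_Y)$ and $Y'$ to $r_Y(N_X)$. The pullback of $X'$ along $r_X$ is $L^d_0X'$, and it is the covering of $W$ corresponding to $N_XN_Y$. The same holds for $Y'$, so $\varphi$ lifts. The map $f$ induces an isomorphism
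\[
\pi_1X/\pi_1X'\cong\pi_1W/N_XN_Y\cong\pi_1Y/\pi_1Y',
\]
which proves (3).

Let $n\geq2$. For $\gamma\in N_Y$ and $\xi\in\pi_nW$, the element $(\gamma-1)\xi$ is killed by $r_Y$. It therefore lies in $\pi_n\Omega^d_0Y$, on which $N_Y=\pi_1\Omega^d_0Y$ acts trivially. So $(\gamma'-1)(\gamma-1)=0$ on $\pi_nW$ for all $\gamma,\gamma'\in N_Y$, and hence on the quotient $\pi_nX$. Thus $X'$ is nilpotent with abelian fundamental group, and $\cat X'\leq\cat X$.

Finally, $\Omega^d_0Y\to X'$ is onto on $\pi_1$. Given $t$ elements of $\pi_1X'$ which are independent in $H_1(X';k)$, lift them to this $H$-space and multiply. This gives a map $(S^1)^t\to X'$ on which a product of $t$ classes of $H^1(X';k)$ is nonzero. Hence $t\leq\cat X'$. The same arguments apply to $Y'$.
\end{proof}

From here to the end of Proposition \ref{parity} we fix $k$ and assume only the following.

\medskip
\noindent$(\ast)$ \textit{$X$ and $Y$ are nilpotent with abelian fundamental groups, $\cat X<\infty$, and $\pi_1X\otimes k$ is finite dimensional.}
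\medskip

Then $W$ is nilpotent, and completion gives a fibre sequence with a section
\[
G\xrightarrow{\ i\ }\wh W\xrightarrow{\ r_Y\ }\wh Y,
\]
where the connected $H$-space $G$ is the completion of $\Omega^d_0Y$. Put $b=r_Xi\colon G\to\wh X$.

Let $T$ be the mapping telescope of $h\colon\wh X\to\wh X$. It is nilpotent with abelian fundamental group, because the action on each homotopy group has the same nilpotency class at every stage. Put $Z=\wh T$, let $j\colon\wh X\to Z$ be the map from the initial stage, and let $F$ be its fibre. The map $h$ induces a self-equivalence $\tau$ of $Z$ with $jh\simeq\tau j$, and hence a self-map $h$ of $F$.

\begin{proposition}\label{fitting}
Assume $(\ast)$.

$(1)$ $F$ is connected, its homotopy groups are finitely generated $\Lambda$-modules, and $K=H_*(\Omega_0F;k)$ is commutative and finitely generated.

$(2)$ The map $j$ has a homotopy section $\sigma$, so that $\pi_n\wh X=\pi_nF\oplus\pi_nZ$. Moreover $1-h$ is an automorphism of each $\pi_nF$.

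$(3)$ If all homotopy groups of $F$ are finite, then $h\colon\wh X\to\wh X$ is an equivalence.
\end{proposition}

\begin{proof}
$(1)$ Write $M[h^{-1}]$ for the direct limit of $M$ under $h$. The $\Lambda$-module $\pi=\pi_1\wh X$ is finitely generated. Hence $\pi_1T=\pi[h^{-1}]$ has finite torsion subgroup, and $\pi\otimes k\to\pi_1T\otimes k$ is onto. By (C2) and (C3), $j$ is onto on $\pi_1$, and the universal cover of $Z$ is the completion of the universal cover of $T$. With $H=H_*(\Omega_0\wh X;k)$ it follows that
\[
H_*(\Omega_0Z;k)=H_*(\Omega_0T;k)=H[h^{-1}].
\]

Since $r_Y$ has a section, $H_*(\Omega_0G;k)$ is a normal sub-Hopf algebra of $H_*(\Omega_0\wh W;k)$ with quotient $H_*(\Omega_0\wh Y;k)$. It is commutative because $G$ is an $H$-space. As $r_X$ is onto in loop space homology, its image $A\subset H$ is commutative and normal. By Lemmas \ref{length} and \ref{fg}, $A$ is finitely generated, and so of finite type.

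Let $q\colon H\to H\hq A$ be the projection. The map $qr_X$ is trivial on $H_*(\Omega_0G;k)$, so it factors through $r_Y$, which means that $qr_X=qr_Xs_Yr_Y$. Composing with $s_X$ gives
\[
q=qh.
\]
Hence $h$ preserves the Hopf kernel $A$ of $q$, and $q$ factors through $H[h^{-1}]$.

Choose a graded subspace $Q\subset H$ mapping isomorphically onto $H\hq A$. Each $h^l(Q)$ has the same property, so $H=A\cdot h^l(Q)$. Since $A$ has finite type, all stages of the direct system $A\to A\to\cdots$ have the same image in the limit. The subspace $h^l(Q)$ at stage $l$ has the same image as $Q$ at the initial stage. Therefore $H\to H[h^{-1}]$ is onto.

In degree one this says that $j$ is onto on $\pi_2\otimes k$, hence on $\pi_2$ by (C3). So $F$ is connected, $\pi_1F$ is a submodule of $\pi$, and
\[
\Omega_0F\to\Omega_0\wh X\to\Omega_0Z
\]
is a principal fibration. Its homology spectral sequence consists of $K$-modules, and $E^2$ is generated by the bottom row, which survives. So it collapses, and $K$ is a sub-Hopf algebra of $H$. It maps trivially to $H[h^{-1}]$, hence to $H\hq A$, and therefore $K\subset A$. By Lemma \ref{fg}, $K$ is commutative and finitely generated. The universal cover of $F$ is then a complete space with $k$-homology of finite type, and (C3) gives the rest of (1).

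$(2)$ The fibre of $T\to Z$ is the telescope of $h$ on $F$. It is connected and nilpotent, and its completion is contractible by (C1). Hence $(\pi_nF)[h^{-1}]\otimes k=0$, and $h$ is nilpotent on the finite dimensional space $\pi_nF\otimes k$. On $\pi_nF$ it is thus nilpotent if $k=\Q$, and $p$-adically topologically nilpotent if $k=\Fp$. In either case $1-h$ is invertible, no nonzero submodule $M$ satisfies $hM=M$, and the tower $(\pi_nF,h)$ has vanishing $\lim$ and $\lim^1$.

The image $M$ of the connecting map $\pi_{n+1}Z\to\pi_nF$ satisfies $hM=M$, because $\tau$ is an equivalence. So $M=0$, and we have short exact sequences
\[
0\to\pi_nF\to\pi_n\wh X\to\pi_nZ\to0.
\]
The six-term sequence and the Milnor sequence now show that the composite
\[
\operatorname{holim}\big(\cdots\xrightarrow{\ h\ }\wh X\xrightarrow{\ h\ }\wh X\big)\longrightarrow\wh X\xrightarrow{\ j\ }Z
\]
is an equivalence. This gives $\sigma$.

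$(3)$ It suffices to show that $F$ is contractible, which is clear for $k=\Q$. Let $k=\Fp$. Since $H$ is free over $K$, the module $C_*(\Omega_0\wh X;k)$ is free over $C_*(\Omega_0F;k)$. By Lemma \ref{length}, $k$ has finite length over the latter algebra, and Lemma \ref{duality} shows that the universal cover of $F$ is contractible. So $F=K(U,1)$, where the finite $p$-group $U$ is a direct summand of $\pi_1\wh X$. Then $F$ is a retract of $\wh X$. As $H^*(\wh X;k)=H^*(X;k)$ has finite cup length, $U=0$.
\end{proof}

\section{Homotopy rigidity of $L$ on spaces of finite category}
\noindent We keep the notation of Section 4. For $\alpha\in\pi_n\wh X$ there is a unique $c(\alpha)\in\pi_nG$ such that
\begin{equation}\label{c}
s_X\alpha=i\,c(\alpha)+s_Yf\alpha\quad\text{in }\pi_n\wh W.
\end{equation}
For $n=1$ the sum means the product in this order; additivity of $c$ will not be needed. Applying $r_X$ gives
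\begin{equation}\label{bc}
b\,c(\alpha)=(1-h)\alpha.
\end{equation}

\begin{lemma}\label{odd}
Assume $(\ast)$. Then $\pi_nF$ is finite for every even $n$, and for all sufficiently large $n$.
\end{lemma}

\begin{proof}
By \eqref{bc} and Proposition \ref{fitting}(2), every element of $\pi_nF\subset\pi_n\wh X$ comes from the $H$-space $G$. An element of infinite order is detected by a homomorphism $\pi_n\wh X\to\pi_nF\to\Lambda$. By Proposition \ref{even} there is no such element for even $n$.

Since $K$ has finite type, $C^*(\Omega_0F;\Lambda)$ is equivalent to a complex of free $\Lambda$-modules of rank $\dim K_l$ in degree $l$. Hence the K\"unneth formula applies, and $B=H^*(\Omega_0F;\Lambda)\otimes\Q$ is a commutative Hopf algebra over $\Lambda_\Q$ with $\dim B^l\leq\dim K_l$. By the Hopf--Leray theorem it is a free graded commutative algebra. If $n\geq3$ is odd and $\pi_nF$ is infinite, Lemma \ref{detect} gives a class in $B^{n-1}$ which is nonzero on a sphere, and so indecomposable. Thus $t$ such values of $n$ give a polynomial subalgebra of $B$ on $t$ generators. Comparing growth, $t\leq s(K)$.
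\end{proof}

Put $j_Y=\tau^{-1}jg\colon\wh Y\to Z$. Then $j_Yf\simeq j$, and $f\sigma$ is a section of $j_Y$. The space $Z$ is also the completed telescope of $fg\colon\wh Y\to\wh Y$, and $j_Y$ is the map from the initial stage. The next proposition is the only place where the parity of $d$ enters.

\begin{proposition}\label{parity}
Assume $(\ast)$ and let $d$ be odd. Suppose that the kernel of $j_Y\colon\pi_l\wh Y\to\pi_lZ$ is torsion for every even $l$. Then $h\colon\wh X\to\wh X$ is an equivalence.
\end{proposition}

\begin{proof}
Suppose not. By Proposition \ref{fitting}(3) and Lemma \ref{odd}, there is a largest $n$ for which $\pi_nF$ is infinite, and $n$ is odd. Choose $\alpha\in\pi_nF$ of infinite order. We construct from it a class of even degree $l=n+d$ which contradicts Proposition \ref{even}.

\smallskip
\textit{Step 1: the class and its detection.}
Completing the evaluation $W\times S^d\to Y$ gives a map $\wh W\to L^d_0\wh Y$ over $\wh Y$, compatible with the constant sections. On fibres it induces $\kappa\colon\pi_nG\to\pi_l\wh Y$. Now $G$ is the $d$-fold loop space of the completion of the $d$-connected cover of $Y$. So by (C2), $\kappa$ is an isomorphism for $n\geq2$, and is split injective for $n=1$. Put
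\[
\beta=\kappa c(\alpha)\in\pi_l\wh Y,\qquad\gamma=j_Y\beta\in\pi_lZ.
\]
By \eqref{bc}, $b\,c(\alpha)=(1-h)\alpha$ is an element of infinite order of $\pi_nF$. Starting with a left inverse of $\kappa$, we obtain a homomorphism
\[
\lambda\colon\pi_l\wh Y\to\pi_nG\xrightarrow{\ b\ }\pi_n\wh X\to\pi_nF\to\Lambda
\]
with $\lambda(\beta)\neq0$. The difference $f\sigma\gamma-\beta$ is killed by $j_Y$, so it is torsion. Hence $\lambda f$ is nonzero on $\sigma\gamma\in\pi_l\wh X$. By Proposition \ref{even}, the map $\gamma\colon S^l\to Z_\Q$ does not factor through a connected $H$-space.

\smallskip
\textit{Step 2: a family of maps from a connected cover.}
The composite of $s_X$ with $\wh W\to L^d_0\wh Y\to L^d_0(Z_\Q)$ has rational target, so it extends to a map
\[
\chi\colon\wh X_\Q\to L^d_0(Z_\Q),\qquad\mathrm{ev}\circ\chi\simeq j.
\]
By \eqref{c} and the equation $j_Yf\alpha=j\alpha=0$, the class $\chi\alpha$ is $\gamma$, viewed in the subgroup $\pi_n\Omega^d_0Z_\Q$ of $\pi_nL^d_0(Z_\Q)$.

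Let $\iota\colon Z'\to Z_\Q$ be the $(l-1)$-connected cover, with no cells in dimensions $1,\dots,l-1$. The map $\iota\circ\mathrm{pr}_2\colon S^n\times Z'\to Z_\Q$ lifts through $j\colon\wh X_\Q\to Z_\Q$ over $S^n\vee Z'$: use $\alpha\colon S^n\to F_\Q$ on the first summand and $\sigma\iota$ on the second. The remaining cells have dimension at least $n+l\geq2n+1$, and $\pi_iF_\Q=0$ for $i>n$. So there is no obstruction to extending the lift over $S^n\times Z'$. Composing with $\chi$, and using homotopy lifting for $\mathrm{ev}$, gives a pointed map
\[
S^n\times Z'\to L^d_0(Z_\Q)
\]
which covers $\iota\circ\mathrm{pr}_2$ and restricts to $\gamma$ on $S^n$. Its adjoint is a map
\[
\rho\colon S^n\to\Omega^d\big(\Map(Z',Z_\Q),\iota\big)
\]
whose evaluation at the base point of $Z'$ represents $\gamma$. Multiplying by the inverse of $\rho(\ast)$ makes $\rho$ pointed and does not change this class.

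\smallskip
\textit{Step 3: a Gottlieb element.}
The class of $\rho$ gives a map $S^l\times Z'\to Z_\Q$ restricting to $\gamma$ and $\iota$ on the two factors. Its source is $(l-1)$-connected, so it lifts to a map $S^l\times Z'\to Z'$ which is the identity on $Z'$. Therefore $\gamma$ factors as
\[
S^l\longrightarrow\Map(Z',Z')_{\mathrm{id}}\xrightarrow{\ \mathrm{ev}\ }Z'\xrightarrow{\ \iota\ }Z_\Q.
\]
The component of the identity is a connected $H$-space under composition. This contradicts Step 1.
\end{proof}

We can now prove the two rigidity theorems.

\begin{theorem}\label{main}
Let $d$ be odd, and let $X$ and $Y$ be connected CW complexes of finite category. For every homotopy equivalence $\varphi\colon L^d_0X\to L^d_0Y$, the map $f=\mathrm{ev}\circ\varphi\circ\mathrm{const}\colon X\to Y$ is a homotopy equivalence.
\end{theorem}

\begin{proof}
By Lemma \ref{reduce} we may assume that $(\ast)$ holds for every $k$, and also holds with $X$ and $Y$ interchanged. Proposition \ref{fitting} and Lemma \ref{odd}, applied to $Y$, show that the kernel of $j_Y$ is finite in even degrees. By Proposition \ref{parity}, $gf$ is an equivalence after every completion, and so is an equivalence. By symmetry so is $fg$, and hence so is $f$.
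\end{proof}

\begin{theorem}\label{onesided}
Let $X$ be simply connected, of finite type and of finite category, and let $Y$ be any CW complex. For every homotopy equivalence $\varphi\colon LX\to LY$, the map $f\colon X\to Y$ is a homotopy equivalence.
\end{theorem}

\begin{proof}
Since $LY$ is connected, $Y$ is simply connected, and $(\ast)$ holds. We have
\[
\pi_nX\oplus\pi_{n+1}X\cong\pi_nY\oplus\pi_{n+1}Y\qquad(n\geq1).
\]
By induction and cancellation of finitely generated abelian groups, $\pi_nX\cong\pi_nY$ for all $n$. For each $k$, both $j$ and $j_Y$ are split surjective on homotopy groups. So the kernel of $j_Y$ on $\pi_n$ has the same $\Lambda$-rank as $\pi_nF$, which is zero for even $n$ by Lemma \ref{odd}. By Proposition \ref{parity}, $gf$ is an equivalence. Then $f\colon\pi_nX\to\pi_nY$ is a split injection between isomorphic finitely generated abelian groups, and so an isomorphism.
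\end{proof}

\section{Appendix}
\noindent We first show that the hypotheses of Theorem \ref{main} are needed, beginning with the finiteness of the category.

\begin{proposition}\label{infinite}
For every prime $p$ there are simply connected infinite loop spaces $X\not\simeq Y$, whose homotopy groups are finite $p$-groups, with $LX\simeq LY$.
\end{proposition}

\begin{proof}
Let $E$ be the fibre of the stable operation $P^1\colon\Sigma H\Fp\to\Sigma^{2p-1}H\Fp$, with $Sq^2$ in place of $P^1$ if $p=2$. Let $E'$ be the fibre of the zero map between the same spectra. Put $E_i=\Omega^\infty\Sigma^iE$ and $E'_i=\Omega^\infty\Sigma^iE'$. The operation vanishes on classes of degree one, so $E_0\simeq E'_0$. Define
\[
X=E_1\times E'_2\times E_3\times E'_4\times\cdots,\qquad Y=E'_1\times E_2\times E'_3\times E_4\times\cdots.
\]
Then $\Omega X\simeq E_0\times Y$ and $\Omega Y\simeq E'_0\times X$, whence
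\[
LX\simeq X\times\Omega X\simeq X\times Y\times E_0\simeq Y\times\Omega Y\simeq LY.
\]
Both spaces have one-dimensional $H^2(-;\Fp)$. The $p$-th power of a generator is zero in $X$ and nonzero in $Y$.
\end{proof}

Next, the component of the constant loops has to be preserved.

\begin{proposition}\label{component}
There are countable aspherical $2$-complexes $X\not\simeq Y$ such that $LX$ and $LY$ are homotopy equivalent as unpointed spaces.
\end{proposition}

\begin{proof}
Write $A=\Z[1/6]$ as a union of infinite cyclic groups $A_0\subset A_1\subset\cdots$ with successive indices $2,3,2,3,\dots$. Consider the multiple HNN extensions
\[
\Gamma_i=\langle A,\ t_l\ (l\geq i)\mid[t_l,A_l]=1\rangle.
\]
They have $2$-dimensional classifying spaces, and $\Gamma_{i+2}\cong\Gamma_i$. By Britton's lemma, the centralizer of $a\in A$ in $\Gamma_i$ is $\Gamma_l$, where $l\geq i$ is least with $a\in A_l$. An element not conjugate into $A$ translates an axis in the Bass--Serre tree. Its centralizer acts on the axis by translations, and the kernel of this action lies in an edge group and contains the central subgroup $A_i$. So this centralizer is $\Z^2$. In particular the centre of $\Gamma_i$ is $A_i$.

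The components of $LB\Gamma_i$ are the classifying spaces of centralizers, one for each conjugacy class. They are therefore of the three types $B\Gamma_0$, $B\Gamma_1$ and $S^1\times S^1$. Each occurs countably infinitely often, since multiplication by a nontrivial central element preserves the centralizer and changes the image under the retraction $\Gamma_i\to A$. Hence $LB\Gamma_0\simeq LB\Gamma_1$. The least index of the centre of $\Gamma_i$ in the centre of a proper nonabelian centralizer is $[A_{i+1}:A_i]$, so $\Gamma_0\not\cong\Gamma_1$.
\end{proof}

For even spheres a circle factor can be exchanged.

\begin{proposition}\label{evenspheres}
For every even $d\geq2$ there are closed connected manifolds $X\not\simeq Y$ with a pointed equivalence $\Map(S^d,X)\simeq\Map(S^d,Y)$.
\end{proposition}

\begin{proof}
Charlap \cite{Ch} constructed closed flat manifolds $M$ and $N$ with non-isomorphic fundamental groups and $M\times S^1\cong N\times S^1$. Choose $n$ with $\pi_{d+1}SU(n)=\Z$. A connected $H$-space with fundamental group $\Z$ splits off a circle, so $\Omega^dSU(n)\simeq S^1\times Q$ for some $Q$. As $M$ is aspherical,
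\[
\Map(S^d,M\times SU(n))\simeq M\times S^1\times Q\times SU(n),
\]
and likewise for $N$. Take $X=M\times SU(n)$ and $Y=N\times SU(n)$.
\end{proof}

Finally we turn to the integral problem for the other classical functors. We use an instance of the non-cancellation found by Freyd and Hilton \cite{Freyd,Hi}. Let $\nu$ generate $\pi_9S^6=\Z/24$, and put
\[
C=S^6\cup_\nu e^{10},\qquad C'=S^6\cup_{5\nu}e^{10}.
\]
Since $5\not\equiv\pm1\pmod{24}$, we have $C\not\simeq C'$ and $\Sigma C\not\simeq\Sigma C'$. However, the self-equivalence of $S^6\vee S^6$ with matrix $\left(\begin{smallmatrix}5&1\\24&5\end{smallmatrix}\right)$ gives
\begin{equation}\label{swap}
C\vee S^6\simeq C'\vee S^6.
\end{equation}

\begin{proposition}\label{others}
$(1)$ The spaces $\Sigma(S^3\vee S^3\vee C)$ and $\Sigma(S^3\vee S^3\vee C')$ are inequivalent and have equivalent loop spaces.

$(2)$ The spaces $\Omega\Sigma C\times\Omega S^3$ and $\Omega\Sigma C'\times\Omega S^3$ are inequivalent and have equivalent suspensions.
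\end{proposition}

\begin{proof}
$(1)$ A cellular equivalence would restrict to an equivalence of $4$-skeleta, and so induce $\Sigma C\simeq\Sigma C'$ on quotients. On the other hand, the first step of the Hilton--Milnor decomposition gives
\[
\Omega\Sigma(S^3\vee S^3\vee C)\simeq\Omega S^4\times\Omega\Sigma\bigvee_{i\geq0}\Sigma^{3i}(S^3\vee C).
\]
The wedge can be rearranged as $S^3\vee\bigvee_{i\geq0}\Sigma^{3i}(C\vee S^6)$, and \eqref{swap} applies.

$(2)$ The primitive integral homology of $\Omega\Sigma C\times\Omega S^3$ in degrees $6$ and $10$ is that of $C$, and similarly for $C'$. An equivalence would therefore give a map $C\to\Omega\Sigma C'$ which is an isomorphism on $H_6$ and $H_{10}$. It would compress to an equivalence $C\to C'$, which is impossible.

By the James splitting, $\Sigma(\Omega\Sigma C\times\Omega S^3)$ is the wedge of the spaces $\Sigma^{2e+1}P_n(C)$ for $e\in\{0,1,2\}$, $n\geq0$ and $(e,n)\neq(0,0)$, where
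\[
P_n(C)=\bigvee_{i=0}^n\Sigma^{6(n-i)}C^{\wedge i}.
\]
We show by induction on $n$ that the homotopy type of $\bigvee_{i=0}^n\Sigma^{6(n-i)}M_i$ is the same for all choices of $M_i$ as an $i$-fold smash product of copies of $C$ and $C'$. By induction the $M_i$ with $i<n$ can be changed freely. To replace $M_n=M\wedge C$ by $M\wedge C'$, first arrange that $M_{n-1}=M$, and then smash \eqref{swap} with $M$. Thus $P_n(C)\simeq P_n(C')$ for all $n$.
\end{proof}

\end{document}
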